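\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BTor}{BTor}
\DeclareMathOperator{\BExt}{BExt}
\DeclareMathOperator{\PExt}{PExt}
\DeclareMathOperator{\IExt}{IExt}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator*{\colim}{colim}
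\newcommand{\Ttor}{\widehat{\Tor}{}}
\newcommand{\Text}{\widehat{\Ext}{}}
\newcommand{\Stor}{\widetilde{\Tor}{}}
\newcommand{\Rop}{R^\circ}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ptp}{\otimes^{\Pi}}
\newcommand{\utp}{\otimes^{+}}
\newcommand{\Ltp}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Balanced Tate (co)homology without complete resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tate homology and Tate cohomology to balanced theories that are defined for all pairs of complexes over every associative ring. They can be computed from a complete resolution of either argument whenever one exists. The balancedness theorems of Christensen and Jorgensen are the case where both exist.

Over a commutative noetherian local ring the new theories detect finite projective dimension. They also yield a converse to the balancedness theorems, valid for each single pair of non-zero finitely generated modules.
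\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Tate (co)homology, in the form given to it by Buchweitz \cite{Buc}, Avramov and Martsinkovsky \cite{AM}, Veliche \cite{Vel}, and Iacob \cite{Iac}, is computed from a complete resolution of one of its two arguments. Christensen and Jorgensen \cite[thms.~3.7 and 5.4]{CJ} used pinched complexes to prove that if both arguments have complete resolutions, and are suitably bounded, then the two computations agree. Enochs, Estrada, and Iacob \cite{EEI} found another proof, and Liang \cite{Lia} treated complexes of finite Gorenstein flat dimension.

Many modules have no complete resolution, and there are several theories that do without one. They include Vogel's stable homology $\Stor$ \cite{Goi}, the P-complete cohomology of Vogel, Benson and Carlson \cite{BC}, and Mislin \cite{Mis}, and the I-complete cohomology of Nucinkis \cite{Nuc}. Each of them favors one argument, as do the theories of J{\o}rgensen \cite{Jor} and Krause \cite{Kra}. For example, let $R$ be an artinian local ring that is not Gorenstein, with residue field $k$. Then $\Stor^R_*(k,R)$ is non-zero, although the Tate homology computed from the second argument vanishes. Indeed, Celikbas, Christensen, Liang, and Piepmeyer \cite{CCLP} prove that stable homology over a commutative noetherian ring is balanced only if the ring is Gorenstein. Comparisons of P- and I-complete cohomology require conditions of the same kind; see \cite{Nuc} and, for relative versions, Guo, Liang, and Yang~\cite{GLY}.

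We show that a balanced extension exists with no conditions at all. For every ring $R$ and all complexes $M$ and $N$ we construct groups $\BTor^R_i(M,N)$ and $\BExt_R^i(M,N)$ with long exact sequences in both variables. The main results are Theorems \ref{thm:tor} and \ref{thm:ext}. The first says that $\BTor^R_i(M,N)\cong\BTor^{\Rop}_i(N,M)$ always holds, and that these groups are computed by a complete resolution of either argument, whether or not the other argument has one. The second says that $\BExt$ is computed by a complete projective resolution of $M$, and also by a complete injective resolution of $N$, whenever either exists. Moreover, $\BExt$ is the universal theory under $\Ext$ that vanishes when $M$ is projective or $N$ is injective.

For homology we replace a complete resolution by an acyclic complex of functors, which always exists. For cohomology we localize the two variables at two different subcategories of the derived category. The tools are classical: killing cycles, Bousfield and Verdier localization, and Vogel's product totalization. The description of one-sided Tate cohomology by a Verdier quotient is due to Buchweitz, and its description by a universal property is found in \cite{Mis,Nuc}.

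The last section deals with commutative noetherian local rings. Theorem \ref{thm:local} shows that if stable homology, or P-complete cohomology, agrees canonically with the balanced theory on one pair $(M,N)$ of non-zero finitely generated modules, then $M$ has a complete resolution. The analogue for I-complete cohomology is proved only for rings with a dualizing complex. Corollary \ref{cor:converse} restates this as a converse to the theorems of \cite{CJ}. Corollary \ref{cor:detect} shows that the new theories detect finite projective and injective dimension, so they are non-trivial over every singular local ring.

\section{Complexes and complete resolutions}

\noindent
Throughout, $R$ is an associative unital ring. Modules are left modules, and right modules are modules over $\Rop$. Complexes are indexed homologically. A complex $M$ is \emph{bounded above} if $M_i=0$ for $i\gg0$ and \emph{bounded below} if $M_i=0$ for $i\ll0$. The hard truncations $M_{\le n}$ and $M_{\ge n}$ are a subcomplex and a quotient complex of $M$. For a morphism $\gamma$ we set $\Fib\gamma=\Sigma^{-1}\Cone\gamma$. The derived category is $\D(R)$, and $\Ext^i_R(M,N)=\Hom_{\D(R)}(M,\Sigma^iN)$.

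\begin{ipg}\textbf{Replacements.}\label{rep}
There is a projective and a flat version of Tate homology, and we treat them together. Let $\cQ$ be either the class of projective modules or the class of flat cotorsion modules; the same choice is made over $R$ and $\Rop$. Recall that $Q$ is cotorsion if $\Ext^1_R(F,Q)=0$ for all flat $F$.

A \emph{$\cQ$-replacement} of a complex $M$ is a complex $P_M$ isomorphic to $M$ in $\D(R)$ that is semi-projective in the first case, and a semi-flat complex of flat cotorsion modules in the second. In both cases the homotopy category of such complexes is equivalent to $\D(R)$; see \cite{AF} and \cite[appendix]{NT}. Thus $M\mapsto P_M$ is a triangulated functor to the homotopy category. Every $\cQ$-replacement $P$ is semi-flat. So is the bounded below complex $P_{\ge0}$, and hence so is $P_{\le-1}$.
\end{ipg}

\begin{ipg}\textbf{Complete resolutions.}\label{complete}
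A \emph{complete $\cQ$-resolution} of $M$ is a morphism $\tau\colon T\to P_M$, where $T$ is an acyclic complex of modules in $\cQ$, the complex $\Hom_R(T,Q)$ is acyclic for every $Q\in\cQ$, and $\tau_i$ is bijective for $i\gg0$. If $\tau_i$ is bijective for $i>n$, then $\Cone(\tau_{\le n})$ is a degreewise split subcomplex of $\Cone\tau$ with contractible quotient. Hence $\Cone\tau$ is homotopy equivalent to a bounded above complex of modules in $\cQ$.

For the class of projective modules these are the complete projective resolutions, and $\Gpd_RM<\infty$ means that $M$ has one. A complex of finite Gorenstein flat dimension has a complete flat cotorsion resolution, and it is a Tate flat resolution in the sense of \cite{Lia}; see \cite[thm.~B and sec.~6]{CELTWY}. Tate homology of an $\Rop$-complex $M$ with a complete $\cQ$-resolution, and Tate cohomology of an $R$-complex $M$ with a complete projective resolution, are given by
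\[
\Ttor^R_i(M,N)=\HH_i(T\otimes_RN)\quad\text{and}\quad
\Text^i_R(M,N)=\HH_{-i}(\Hom_R(T,N)).
\]

A \emph{complete injective resolution} $N\to I\xrightarrow{\upsilon}U$ is defined dually. Here $N\to I$ is a semi-injective resolution, $U$ is an acyclic complex of injective modules, $\Hom_R(J,U)$ is acyclic for every injective module $J$, and $\upsilon_i$ is bijective for $i\ll0$. Then $\Fib\upsilon$ is homotopy equivalent to a bounded below complex of injective modules. We write $\Gid_RN<\infty$ if such a resolution exists.
\end{ipg}

\begin{ipg}\textbf{Totalizations.}
The product totalization $\Tot^\Pi W$ of a double complex $W$ has $\prod_jW_{n-j,j}$ in degree $n$. The families $(x_j)$ with $x_j=0$ for $j\ll0$ form a subcomplex $\Tot^+W$. For $W_{i,j}=T_i\otimes_RN_j$ we denote these complexes by $T\ptp_RN$ and $T\utp_RN$. If $N$ is bounded above, then $T\utp_RN=T\otimes_RN$. If $N$ is bounded below, then $T\utp_RN=T\ptp_RN$.
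\end{ipg}

The next lemma is a standard staircase argument; cf.~\cite[sec.~1]{CCLP}.

\begin{lem}\label{lem:stair}
Let $T$ be a complex of flat $\Rop$-modules and $B$ a complex of projective $R$-modules.
\begin{enumerate}
\item[(a)] The functor $T\utp_R-$ preserves quasi-isomorphisms.
\item[(b)] The functor $\Hom_R(B,-)$ preserves quasi-isomorphisms between bounded below complexes.
\end{enumerate}
\end{lem}

\begin{proof}
After passing to mapping cones, it suffices to show that $\Tot^+W$ is acyclic if each column $W_{i,*}$ is acyclic. Let $x$ be a cycle of degree $n$ with $x_j=0$ for $j<m$. Then $x_m$ is a cycle in its column, so there is $y_{m+1}\in W_{n-m,m+1}$ such that $x-\partial y_{m+1}$ has no components with $j\le m$. Repeating this step produces a family $y=(y_j)_{j>m}$ with $\partial y=x$.
\end{proof}

\section{Acyclic hulls}

\noindent
A complete resolution $T\to P$ maps the complex of functors $\Hom_R(P,-)$ to one that is acyclic on $\cQ$. We show that such a map exists for every $P$, provided that direct sums of representable functors are allowed.

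\begin{ipg}\textbf{Free functors.}\label{free}
We consider additive covariant functors from $\cQ$ to abelian groups. A complex $G$ of such functors is \emph{acyclic} if $G(Q)$ is acyclic for every $Q\in\cQ$. A \emph{free functor} is a direct sum $X=\bigoplus_\alpha\Hom_R(Q_\alpha,-)$, indexed by a set, with $Q_\alpha\in\cQ$. By Yoneda's lemma, the natural transformations from $X$ to a functor $G$ form the group
\[
\Nat(X,G)=\textstyle\prod_\alpha G(Q_\alpha).
\]
In particular, morphisms between free functors are given by matrices of homomorphisms. Free functors and their morphisms are therefore defined on all $R$-modules, and a free functor preserves injective maps.

For a complex $X$ of free functors and a complex $G$ of functors, let $\Nat(X,G)$ be the usual Hom complex, with $\prod_i\Nat(X_i,G_{i+n})$ in degree $n$. Call $X$ \emph{K-projective} if $\Nat(X,G)$ is acyclic for every acyclic $G$. This property is invariant under homotopy equivalence, and it holds if the differential of $X$ is zero.

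More generally, suppose that $X$ is the union of a chain $0=X^0\subseteq X^1\subseteq\cdots$ of degreewise split subcomplexes whose successive quotients are complexes of free functors with zero differential. For acyclic $G$, the complex $\Nat(X,G)$ is then the limit of a tower of surjections of acyclic complexes, so $X$ is K-projective. This applies to every bounded below complex of free functors.

For a complex $P$ of modules in $\cQ$ set $h^P=\Hom_R(P,-)$. It is a complex of free functors, and it is K-projective if $P$ is bounded above.
\end{ipg}

\begin{dfn}
An \emph{acyclic hull} of a complex $Y$ of free functors is a morphism $Y\to A$ with K-projective cone, where $A$ is an acyclic complex of free functors.
\end{dfn}

For every acyclic complex $G$, an acyclic hull induces a quasi-isomorphism
\begin{equation}\label{eq:hull}
\Nat(A,G)\xrightarrow{\ \simeq\ }\Nat(Y,G).
\end{equation}

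\begin{prp}\label{prp:hull}
Every complex of free functors has an acyclic hull. Taking hulls is a triangulated functor on the homotopy category of such complexes.
\end{prp}

\begin{proof}
Let $\kappa$ be an infinite cardinal. There is a set $\cQ_\kappa\subseteq\cQ$ such that for every $Q\in\cQ$ and every submodule $S\subseteq Q$ of cardinality at most $\kappa$, the inclusion factors through a module in $\cQ_\kappa$. In the projective case, write $Q$ as a retract of a free module; then $S$ lies in a free summand of rank at most $\kappa$. In the flat cotorsion case, $S$ lies in a pure, hence flat, submodule $F\subseteq Q$ of cardinality at most $\kappa+|R|$. The cotorsion envelope $C$ of $F$ belongs to $\cQ$, and $F\to Q$ extends to $C$ because $C/F$ is flat.

Let $Y$ be a complex of free functors, and let $\kappa$ bound the cardinalities of the modules $Q_\alpha$ that occur in $Y$. A cycle $y\in Y_n(Q)$ is a finite family of maps $Q_\alpha\to Q$. Let $S$ be the sum of their images. Then $y$ comes from $Y_n(S)$, and it is a cycle there since $Y(S)\to Y(Q)$ is injective. Hence $y$ is the image of a cycle in $Y_n(Q_0)$ under some map $Q_0\to Q$ with $Q_0\in\cQ_\kappa$.

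Let $Z$ be the direct sum of one copy of $\Sigma^n\Hom_R(Q_0,-)$ for each $n\in\ZZ$, each $Q_0\in\cQ_\kappa$, and each cycle in $Y_n(Q_0)$. The canonical morphism $Z\to Y$ maps onto the cycles of $Y(Q)$ for every $Q\in\cQ$, so these become boundaries in $Y^1=\Cone(Z\to Y)$. Repeat the construction, with a new cardinal each time, to get $Y\subseteq Y^1\subseteq Y^2\subseteq\cdots$. The union $A$ is acyclic. The cone of $Y\to A$ is homotopy equivalent to $A/Y$, which is K-projective by \ref{free}.

By \eqref{eq:hull}, taking hulls is left adjoint to the inclusion of the acyclic complexes into the homotopy category. An adjoint of a triangulated functor is triangulated; see \cite[lem.~5.3.6]{Nee}.
\end{proof}

For an $R$-complex $M$, let $h^{P_M}\to A_M$ be an acyclic hull. By \ref{rep} and Proposition \ref{prp:hull}, the assignment $M\mapsto A_M$ is a contravariant triangulated functor on $\D(R)$.

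\begin{lem}\label{lem:hullT}
If $\tau\colon T\to P_M$ is a complete $\cQ$-resolution, then $A_M$ is homotopy equivalent to $h^T$.
\end{lem}

\begin{proof}
The complex $h^T$ is acyclic. By \ref{complete}, the cone of $h^{P_M}\to h^T$ is homotopy equivalent to $h^C$ with $C$ bounded above. Thus $h^{P_M}\to h^T$ is an acyclic hull.
\end{proof}

\section{Balanced Tate homology}

\begin{con}\label{con:tor}
Let $X=\bigoplus_\alpha\Hom_{\Rop}(Q_\alpha,-)$ and $X'=\bigoplus_\beta\Hom_R(Q'_\beta,-)$ be free functors. Denote by $\langle X,X'\rangle$ the group of biadditive maps
$X(Q)\times X'(Q')\to Q\otimes_RQ'$
that are natural in $Q$ and $Q'$. By Yoneda's lemma one has
\[
\langle X,X'\rangle=\textstyle\prod_{\alpha,\beta}Q_\alpha\otimes_RQ'_\beta.
\]
For complexes $X$ and $X'$ of free functors, let $\langle X,X'\rangle$ be the product totalization of the double complex with terms $\langle X_{-i},X'_{-j}\rangle$. For complexes $P$ and $P'$ of modules in $\cQ$, over $\Rop$ and $R$ respectively, Yoneda's lemma gives
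\begin{equation}\label{eq:pair}
\langle h^P,X'\rangle\cong\Nat(X',P\otimes_R-)
\quad\text{and}\quad
\langle h^P,h^{P'}\rangle\cong P\ptp_RP'.
\end{equation}
For an $\Rop$-complex $M$ and an $R$-complex $N$ we define \emph{balanced Tate homology} by
\[
\BTor^R_i(M,N)=\HH_i(\langle A_M,A_N\rangle).
\]
There is one such theory for each of the two choices of $\cQ$.
\end{con}

The hulls induce a morphism $\langle A_M,A_N\rangle\to P_M\ptp_RP_N$. For modules $M$ and $N$ and the projective choice of $\cQ$, it yields natural maps $\BTor^R_i(M,N)\to\Tor^R_i(M,N)$.

\begin{thm}\label{thm:tor}
Let $R$ be any ring, $M$ any $\Rop$-complex, and $N$ any $R$-complex.
\begin{enumerate}
\item[(a)] The groups $\BTor^R_i(M,N)$ define functors on $\D(\Rop)\times\D(R)$, and an exact triangle in either variable induces a long exact sequence.
\item[(b)] There are natural isomorphisms $\BTor^R_i(M,N)\cong\BTor^{\Rop}_i(N,M)$.
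\item[(c)] If $M$ has a complete $\cQ$-resolution $T\to P_M$, then there are isomorphisms
\[
\BTor^R_i(M,N)\cong\HH_i(T\utp_RN),
\]
natural in $N$. For bounded above $N$ the right-hand side is $\Ttor^R_i(M,N)$.
\item[(d)] If $N$ has a complete $\cQ$-resolution $T'\to P_N$, then there are isomorphisms
\[
\BTor^R_i(M,N)\cong\HH_i(T'\utp_{\Rop}M),
\]
natural in $M$. For bounded above $M$ the right-hand side is $\Ttor^{\Rop}_i(N,M)$.
\end{enumerate}
\end{thm}

Taking $T=0$ or $T'=0$, one sees that $\BTor^R_*(M,N)$ vanishes if $M$ or $N$ has a bounded above $\cQ$-replacement.

\begin{proof}
(a): The pairing $\langle-,-\rangle$ is the totalization of a biadditive functor, so it induces a contravariant triangulated functor of homotopy categories in each variable. Compose it with the functors $M\mapsto A_M$ and $N\mapsto A_N$.

(b): The isomorphism $Q\otimes_RQ'\cong Q'\otimes_{\Rop}Q$ identifies the double complex that defines $\langle A_M,A_N\rangle$ with the transpose of the one that defines $\langle A_N,A_M\rangle$. With the sign $(-1)^{ij}$ in bidegree $(i,j)$, it induces an isomorphism of totalizations.

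(c): Set $P=P_N$. Lemma \ref{lem:hullT} and \eqref{eq:pair} show that $\langle A_M,A_N\rangle$ is homotopy equivalent to $\Nat(A_N,T\otimes_R-)$. The complex of functors $T\otimes_R-$ is acyclic, because $T$ is acyclic and the modules in $\cQ$ are flat. Hence \eqref{eq:hull} yields a quasi-isomorphism
\[
\Nat(A_N,T\otimes_R-)\xrightarrow{\ \simeq\ }\Nat(h^P,T\otimes_R-)\cong T\ptp_RP.
\]
Next, the inclusion $T\utp_RP\to T\ptp_RP$ is part of a morphism from the first to the second of the exact sequences
\begin{gather*}
0\to T\otimes_RP_{\le-1}\to T\utp_RP\to T\ptp_RP_{\ge0}\to0,\\
0\to T\ptp_RP_{\le-1}\to T\ptp_RP\to T\ptp_RP_{\ge0}\to0,
\end{gather*}
which is the identity on the right-hand terms. The complex $T\otimes_RP_{\le-1}$ is acyclic since $P_{\le-1}$ is semi-flat. The complex $T\ptp_RP_{\le-1}\cong\Nat(h^{P_{\le-1}},T\otimes_R-)$ is acyclic since $h^{P_{\le-1}}$ is K-projective. So the inclusion is a quasi-isomorphism.

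Finally, Lemma \ref{lem:stair}(a) shows that $\HH_i(T\utp_R-)$ is a functor on $\D(R)$, whence $\HH_i(T\utp_RP)\cong\HH_i(T\utp_RN)$. Each step is natural in $N$.

(d): Combine (b) with (c) over $\Rop$.
\end{proof}

\begin{cor}
If $M$ and $N$ have complete $\cQ$-resolutions $T\to P_M$ and $T'\to P_N$, then for every $i\in\ZZ$ there are isomorphisms
\[
\HH_i(T\utp_RN)\cong\HH_i(T\ptp_RT')\cong\HH_i(T'\utp_{\Rop}M).
\]
\end{cor}

\begin{proof}
All three groups are $\BTor^R_i(M,N)$. For the middle one use Lemma \ref{lem:hullT} and \eqref{eq:pair}.
\end{proof}

\begin{rmk}
For bounded above complexes with complete projective resolutions, the outer isomorphism in the corollary is \cite[thm.~3.7]{CJ}. The flat cotorsion choice of $\cQ$ gives the corresponding result of \cite{Lia}. By \cite[thm.~3.5]{CJ}, the pinched tensor product of a complete projective resolution $T$ of $M$ with an acyclic complex $W$ computes $\Ttor^R_*(M,N)$ for $N=\operatorname{Coker}\partial^W_1$. It therefore also computes $\BTor^R_*(M,N)$.
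\end{rmk}

\section{Balanced Tate cohomology}

\noindent
In cohomology one can use filtered colimits in place of products, and their exactness lets us work directly in the derived category. We refer to \cite[chs.~7 and 10]{KS} for the calculus of fractions and the localization of functors.

\begin{con}\label{con:ext}
Let $\cP$ and $\cI$ be the triangulated subcategories of $\D(R)$ whose objects are isomorphic to bounded complexes of projective and of injective modules, respectively. A \emph{$\cP$-morphism} is a morphism in $\D(R)$ with cone in $\cP$, and $\cI$-morphisms are defined likewise. Both classes are multiplicative systems. In particular, the $\cP$-morphisms $M'\to M$ form a cofiltered category, and the $\cI$-morphisms $N\to N'$ form a filtered category. Using these as index categories, set
\begin{align*}
\PExt^i_R(M,N)&=\colim_{M'}\Ext^i_R(M',N),\\
\IExt^i_R(M,N)&=\colim_{N'}\Ext^i_R(M,N'),\\
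\BExt^i_R(M,N)&=\colim_{M',\,N'}\Ext^i_R(M',N').
\end{align*}
The Ore conditions make these functorial in $M$ and $N$. The first two are the groups of morphisms $M\to\Sigma^iN$ in the Verdier quotients $\D(R)/\cP$ and $\D(R)/\cI$; for modules they are P-complete and I-complete cohomology. We call the third \emph{balanced Tate cohomology}. One has
\begin{equation}\label{eq:iterate}
\colim_{N'}\PExt^i_R(M,N')\cong\BExt^i_R(M,N)\cong\colim_{M'}\IExt^i_R(M',N),
\end{equation}
so there are comparison maps $\PExt^i_R\to\BExt^i_R\leftarrow\IExt^i_R$.
\end{con}

The index categories are large, so the following point needs an argument.

\begin{lem}
The colimits in Construction \ref{con:ext} are sets.
\end{lem}

\begin{proof}
Let $P\to M$ be a semi-projective resolution, and let $\kappa\ge|R|$ be an infinite cardinal that bounds the cardinalities of the modules $P_i$. Consider a triangle $M'\to M\to C\to\Sigma M'$ with $C$ a bounded complex of projective modules. The morphism $M\to C$ is represented by a chain map $P\to C$. Projective modules are direct sums of countably generated ones. By descending induction on the degree, the image therefore lies in a subcomplex $C^0$ of projective modules of cardinality at most $\kappa$. The $\cP$-morphism $\Fib(P\to C^0)\to M$ factors through $M'$. Thus $M'$ may be taken from a set.

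Now fix $M'$ and an infinite cardinal $\lambda=\lambda^{|R|}$ that bounds the cardinalities of the modules $M'_i$. After a shift it suffices to consider morphisms $f\colon M'\to N'$ of degree zero. Let $N\to N'\to J\to\Sigma N$ be a triangle with $J$ a bounded complex of injective modules. The composite $M'\to J$ is represented by a chain map. Taking injective hulls, again by descending induction, one finds that its image lies in a subcomplex $J^0$ of injective modules of cardinality at most $\lambda$.

Complete $J^0\to\Sigma N$ to a triangle $N\to N^0\to J^0\to\Sigma N$; it maps to the previous triangle. The morphism $M'\to J^0$ lifts to $N^0$, and after correction by a morphism $M'\to N$ it becomes a lift of $f$. Up to isomorphism, the morphisms $N\to N^0$ form a set.
\end{proof}

The next lemma is our means of computation. The index sets in it are directed, and the systems are systems of chain maps.

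\begin{lem}\label{lem:cofinal}
Let $P$ be a semi-projective complex and $I$ a semi-injective complex.
\begin{enumerate}
\item[(a)] Let $(P\to C_\alpha)$ be a morphism to an inverse system of bounded complexes of projective modules. Assume that $\colim_\alpha\Hom_R(C_\alpha,Q)\to\Hom_R(P,Q)$ is a quasi-isomorphism for every projective module $Q$. Then the morphisms $P_\alpha=\Fib(P\to C_\alpha)\to P$ are cofinal among the $\cP$-morphisms to $P$.
\item[(b)] Let $(J_\beta\to I)$ be a morphism from a direct system of bounded complexes of injective modules. Assume that $\colim_\beta\Hom_R(J,J_\beta)\to\Hom_R(J,I)$ is a quasi-isomorphism for every injective module $J$. Then the morphisms $I\to I_\beta=\Cone(J_\beta\to I)$ are cofinal among the $\cI$-morphisms from $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The complexes $P_\alpha$ are semi-projective, so the assumption says that $\colim_\alpha\Ext^*_R(P_\alpha,Q)=0$ for all projective $Q$. Induction on the length of a complex gives $\colim_\alpha\Ext^*_R(P_\alpha,C)=0$ for all $C\in\cP$. Hence every $\cP$-morphism $M'\to P$ induces a bijection
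\[
\colim_\alpha\Ext^0_R(P_\alpha,M')\longrightarrow\colim_\alpha\Ext^0_R(P_\alpha,P).
\]
It follows that some $P_\alpha\to P$ factors through $M'$, and that any two such factorizations agree after increasing $\alpha$. This is the assertion.

(b): In the same way one has $\colim_\beta\Ext^*_R(J,I_\beta)=0$ for all $J\in\cI$. Now reverse the arrows in the argument above.
\end{proof}

\begin{thm}\label{thm:ext}
Let $R$ be any ring, and let $M$ and $N$ be any $R$-complexes.
\begin{enumerate}
\item[(a)] An exact triangle in either variable induces a long exact sequence of the groups $\BExt^i_R(M,N)$. They vanish if $M\in\cP$ or $N\in\cI$.
\item[(b)] Let $G$ be a biadditive functor on $\D(R)^{\mathrm{op}}\times\D(R)$ that takes triangles in either variable to exact sequences and vanishes on $\cP\times\D(R)$ and $\D(R)\times\cI$. Every natural transformation $\Ext^0_R\to G$ factors uniquely through $\BExt^0_R$.
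\item[(c)] If $M$ has a complete projective resolution $T\to P\to M$, then the maps $\PExt^i_R(M,N)\to\BExt^i_R(M,N)$ are bijective. For bounded below $N$ there are isomorphisms, natural in $N$,
\[
\BExt^i_R(M,N)\cong\HH_{-i}(\Hom_R(T,N)).
\]
\item[(d)] If $N$ has a complete injective resolution $N\to I\to U$, then the maps $\IExt^i_R(M,N)\to\BExt^i_R(M,N)$ are bijective. For bounded above $M$ there are isomorphisms, natural in $M$,
\[
\BExt^i_R(M,N)\cong\HH_{-i}(\Hom_R(M,U)).
\]
\end{enumerate}
\end{thm}

When both (c) and (d) apply, the displayed isomorphisms yield \cite[thm.~5.4]{CJ}.

\begin{proof}
(a): By cofinality, $\BExt^i_R$ inverts $\cP$-morphisms in the first variable and $\cI$-morphisms in the second. Applied to $0\to M$ and $N\to0$, this gives the vanishing.

The functor $H=\PExt^0_R(M,-)$ is a Hom functor in a Verdier quotient, so it takes triangles to exact sequences. Let $N_1\to N_2\to N_3\to\Sigma N_1$ be a triangle, and consider an element of $\BExt^0_R(M,N_2)$ that maps to zero in $\BExt^0_R(M,N_3)$. By \eqref{eq:iterate} it is represented by some $x\in H(N_2')$. By the octahedral axiom, $N_3$ maps to the cone of $N_1\to N_2'$ by an $\cI$-morphism, so we may change the triangle and assume $x\in H(N_2)$.

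There is an $\cI$-morphism $N_3\to N_3'$ such that $x$ maps to zero in $H(N_3')$. Set $N_1'=\Fib(N_2\to N_3')$. Then $x$ comes from $H(N_1')$, and the octahedral axiom provides an $\cI$-morphism $N_1\to N_1'$ over $N_2$. Thus the given element comes from $\BExt^0_R(M,N_1)$. Rotating the triangle gives the long exact sequence. The argument for the first variable is dual and uses $\IExt^0_R(-,N)$.

(b): For a $\cP$-morphism $M'\to M$ and an $\cI$-morphism $N\to N'$, the map $G(M,N)\to G(M',N')$ is bijective. A factorization must therefore be given on $\Ext^0_R(M',N')$ by the composite
\[
\Ext^0_R(M',N')\longrightarrow G(M',N')\cong G(M,N).
\]
These composites are compatible and natural, so they define one.

(c): By \ref{complete} there is a chain map $\gamma\colon P\to C$, with $C$ a bounded above complex of projective modules, such that $T$ is homotopy equivalent to $\Fib\gamma$. For bounded below $N$ one has
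\[
\Hom_R(C,N)=\textstyle\bigcup_{s\ge0}\Hom_R(C_{\ge-s},N).
\]
If $Q$ is projective, then $\Hom_R(\gamma,Q)$ is a quasi-isomorphism, as $\Hom_R(T,Q)$ is acyclic. So Lemma \ref{lem:cofinal}(a) applies to the system $(P\to C_{\ge-s})$. For bounded below $N$ it yields
\begin{align*}
\PExt^i_R(M,N)&\cong\colim_s\HH_{-i}(\Hom_R(\Fib(P\to C_{\ge-s}),N))\\
&\cong\HH_{-i}(\Hom_R(\Fib\gamma,N))\\
&\cong\HH_{-i}(\Hom_R(T,N)).
\end{align*}
Since $T$ is acyclic, these groups vanish when $N$ is a bounded complex of injective modules. Hence $\PExt^i_R(M,-)$ inverts all $\cI$-morphisms, and \eqref{eq:iterate} shows that it agrees with $\BExt^i_R(M,-)$.

(d): By \ref{complete}, the complex $U$ is homotopy equivalent to $\Cone(J\to I)$ for a bounded below complex $J$ of injective modules. For bounded above $M$ one has $\Hom_R(M,J)=\bigcup_s\Hom_R(M,J_{\le s})$. As in (c), Lemma \ref{lem:cofinal}(b) applies to $(J_{\le s}\to I)$ and gives $\IExt^i_R(M,N)\cong\HH_{-i}(\Hom_R(M,U))$. These groups vanish when $M$ is a bounded complex of projective modules, so \eqref{eq:iterate} completes the proof.
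\end{proof}

\section{Local algebra}

\noindent
From now on $R$ is a commutative noetherian local ring with residue field $k$, and $\cQ$ is the class of projective modules. Let $\widehat R$ be the completion, $E$ the injective hull of $k$, and $K$ the Koszul complex on a set of generators of the maximal ideal. Tensor products and Hom are taken over $R$, and we write
\[
(-)^*=\Hom(-,R),\qquad(-)^\dagger=\RHom(-,R),\qquad(-)^\vee=\Hom(-,E).
\]
We call a complex \emph{finite} if it is bounded and its homology modules are finitely generated, and \emph{non-zero} if it is not acyclic.

\begin{ipg}\textbf{Facts.}\label{facts}
Let $Y$ be any complex and $M$ a finite complex.
\begin{enumerate}
\item[(1)] $K\otimes Y$ is acyclic if and only if $\RHom(k,Y)$ is acyclic.
\item[(2)] One has $\inf\HH(K\otimes Y)=\inf\HH(k\Ltp Y)$. If each module $\HH_i(Y)$ is finitely generated, then this quantity equals $\inf\HH(Y)$. The values $\pm\infty$ are allowed.
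\item[(3)] One has $\Gpd_RM<\infty$ if and only if $\HH(M^\dagger)$ is bounded and the biduality morphism $M\to M^{\dagger\dagger}$ is an isomorphism.
\item[(4)] If $R$ has a dualizing complex $D$, then one has $\Gid_RM<\infty$ if and only if $\Gpd_R\RHom(M,D)<\infty$.
\end{enumerate}
For (1) and (2) see Foxby and Iyengar \cite[1.3 and thms.~2.1, 4.1]{FI}. For (3) see \cite[chs.~2 and 4]{Chr} and \cite[sec.~3]{Vel}, and for (4) see \cite[secs.~4 and 6]{CFH}.
\end{ipg}

\begin{con}\label{con:B}
For a finite complex $M$, take $P_M\to M$ to be a bounded below resolution by finitely generated free modules. Let $F_M\to P_M^*$ be a semi-free resolution; thus $F_M$ is the union of a chain of subcomplexes whose successive quotients are complexes of free modules with zero differential. Set
\[
B_M=\Cone(F_M\to P_M^*).
\]
This is an acyclic complex of free modules, and there is a degreewise split exact sequence
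\begin{equation}\label{eq:B}
0\to P_M^*\to B_M\to\Sigma F_M\to0.
\end{equation}
The complex $F_M$ represents $M^\dagger$, and $B_M^*\cong\Fib(P_M\to F_M^*)$ represents the fiber of the biduality morphism.

For a finite complex $N$ set
\[
\Stor^R_i(M,N)=\HH_i(\Hom(B_M,N)).
\]
For modules this is stable homology. Indeed, let $N\to I$ be an injective resolution. Stable homology is the homology of the fiber of $P_M\otimes I\to P_M\ptp I=\Hom(P_M^*,I)$; see \cite[sec.~2]{CCLP}. The quasi-isomorphisms $P_M\otimes N\to P_M\otimes I$ and
\[
\Hom(P_M^*,I)\longrightarrow\Hom(F_M,I)\longleftarrow\Hom(F_M,N)
\]
identify that fiber with $\Fib(P_M\otimes N\to\Hom(F_M,N))\cong\Hom(B_M,N)$.
\end{con}

\begin{prp}\label{prp:formulas}
Let $M$ and $L$ be finite complexes. There are isomorphisms
\[
\BTor^R_i(M,L)\cong\HH_i((B_M\otimes B_L)^*)
\quad\text{and}\quad
\BExt^i_R(M,L^\vee)\cong\HH_{-i}(B_M\otimes B_L\otimes E),
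\]
and the inclusion $P_L^*\to B_L$ induces maps $\BTor^R_i(M,L)\to\Stor^R_i(M,L)$. Moreover:
\begin{enumerate}
\item[(a)] $\BTor^R_*(M,L)\to\Stor^R_*(M,L)$ is bijective if and only if $\Hom(F_L\otimes B_M,R)$ is acyclic.
\item[(b)] $\PExt^*_R(M,L^\vee)\to\BExt^*_R(M,L^\vee)$ is bijective if and only if $\Hom(F_L\otimes B_M,\widehat R)$ is acyclic.
\item[(c)] $\IExt^*_R(M,L^\vee)\to\BExt^*_R(M,L^\vee)$ is bijective if and only if $\Hom(F_M\otimes B_L,\widehat R)$ is acyclic.
\end{enumerate}
\end{prp}

\begin{proof}
One has $h^{P_M}=P_M^*\otimes-$. The complex of free functors $B_M\otimes-$ is acyclic, and $F_M\otimes-$ is K-projective by \ref{free}. So one can take $A_M=B_M\otimes-$, and then $\langle A_M,A_L\rangle=(B_M\otimes B_L)^*$. By \eqref{eq:B} this complex maps onto
\[
(B_M\otimes P_L^*)^*\cong\Hom(B_M,P_L),
\]
with kernel isomorphic to a shift of $(F_L\otimes B_M)^*$. By Lemma \ref{lem:stair}(b), the morphism $\Hom(B_M,P_L)\to\Hom(B_M,L)$ is a quasi-isomorphism. This proves the assertions on homology.

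The semi-free complex $F_M$ is the directed union of subcomplexes $F_\alpha$ spanned by finite subsets of a basis. Write $F_L=\bigcup_\beta F'_\beta$ in the same way. Lemma \ref{lem:cofinal}(a) applies to $(P_M\to F_\alpha^*)$, since $F_M\otimes Q\to P_M^*\otimes Q$ is a quasi-isomorphism for projective $Q$.

The complex $P_L^\vee\cong P_L^*\otimes E$ is a semi-injective resolution of $L^\vee$, and Lemma \ref{lem:cofinal}(b) applies to $(F'_\beta\otimes E\to P_L^*\otimes E)$. Indeed, for injective $J$ the morphism to be tested is $F_L\otimes J^\vee\to P_L^*\otimes J^\vee$, and $J^\vee$ is flat.

The resulting complexes $P_\alpha$ are bounded below and degreewise finitely generated, and the complexes $I_\beta$ are bounded above. Hence one has
\[
\Hom(P_\alpha,I_\beta)\cong\Cone(F_\alpha\to P_M^*)\otimes\Cone(F'_\beta\to P_L^*)\otimes E.
\]
Pass to the colimit over $\alpha$, over $\beta$, or over both. This shows that the comparison maps $\PExt\to\BExt\leftarrow\IExt$ at $(M,L^\vee)$ are induced by the inclusions
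\[
B_M\otimes P_L^*\otimes E\longrightarrow B_M\otimes B_L\otimes E\longleftarrow P_M^*\otimes B_L\otimes E.
\]
Their cokernels are shifts of $B_M\otimes F_L\otimes E$ and $F_M\otimes B_L\otimes E$. The functor $(-)^\vee$ is faithfully exact and $E^\vee\cong\widehat R$, so (b) and (c) follow.
\end{proof}

Avramov, Iyengar, and Lipman \cite{AIL} proved that boundedness of $\HH(M^\dagger)$ can be omitted in \ref{facts}(3). The last implication in the next lemma is a variant of their result.

\begin{lem}\label{lem:key}
For a finite complex $M$ the following conditions are equivalent.
\begin{enumerate}
\item[(\textit{i})] $\Gpd_RM<\infty$.
\item[(\textit{ii})] $\Hom(F_L\otimes B_M,R)$ is acyclic for every finite complex $L$.
\item[(\textit{iii})] $\Hom(F_L\otimes B_M,S)$ is acyclic for some non-zero finite complex $L$ and some $S\in\{R,\widehat R\}$.
\item[(\textit{iv})] $K\otimes B_M^*$ is acyclic.
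\end{enumerate}
\end{lem}

\begin{proof}
Condition (\textit{i}) implies (\textit{ii}) because $B_M^*$ is acyclic by \ref{facts}(3) and $F_L$ is semi-projective. Clearly (\textit{ii}) implies (\textit{iii}). Below we use that every complex $k\Ltp Y$ is isomorphic in $\D(R)$ to a direct sum of shifts of $k$.

(\textit{iii})$\implies$(\textit{iv}): The complex $\RHom(k,L^\dagger)\simeq\RHom(k\Ltp L,R)$ has a shift of $\RHom(k,R)$ as a summand, so $L^\dagger$ is non-zero. Its homology modules are finitely generated, so $k\Ltp L^\dagger$ is non-zero by \ref{facts}(2). Set $Y=\Hom(B_M,S)$. By assumption $\RHom(L^\dagger,Y)$ is acyclic, and hence so is
\[
\RHom(k,\RHom(L^\dagger,Y))\simeq\RHom(k\Ltp L^\dagger,Y).
\]
It follows that $\RHom(k,Y)$ is acyclic. By \ref{facts}(1), so is $K\otimes Y\cong\Hom(B_M,K\otimes S)$. The morphism $K\to K\otimes S$ is a quasi-isomorphism of bounded complexes, so Lemma \ref{lem:stair}(b) shows that $\Hom(B_M,K)\cong K\otimes B_M^*$ is acyclic.

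(\textit{iv})$\implies$(\textit{i}): We may assume that $M$ is non-zero. By \ref{facts}(1), biduality induces an isomorphism
\[
\RHom(k,M)\simeq\RHom(k,M^{\dagger\dagger})\simeq\RHom(k\Ltp M^\dagger,R).
\]
The left-hand side has no homology in degrees above $s=\sup\HH(M)$. If $\HH_j(k\Ltp M^\dagger)$ is non-zero, then the right-hand side has homology in degree $-j-\operatorname{depth}R$, whence $j\ge-s-\operatorname{depth}R$. By \ref{facts}(2), the homology of $M^\dagger$ is bounded below, and therefore bounded. Consequently $M^{\dagger\dagger}$ and $B_M^*$ have finitely generated homology modules. Now (\textit{iv}) and \ref{facts}(2) show that $B_M^*$ is acyclic, and \ref{facts}(3) applies.
\end{proof}

It is proved in \cite{CCLP} that a finitely generated module $M$ has finite Gorenstein projective dimension if and only if $\Stor^R_*(M,R)=0$. That is the case $N=R$ of the equivalence of (\textit{i}) and (\textit{ii}) below.

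\begin{thm}\label{thm:local}
Let $M$ and $N$ be non-zero finite complexes. The following conditions are equivalent.
\begin{enumerate}
\item[(\textit{i})] $M$ has a complete projective resolution.
\item[(\textit{ii})] The map $\BTor^R_i(M,N)\to\Stor^R_i(M,N)$ is bijective for all $i\in\ZZ$.
\item[(\textit{iii})] The map $\PExt^i_R(M,N)\to\BExt^i_R(M,N)$ is bijective for all $i\in\ZZ$.
\end{enumerate}
If $R$ has a dualizing complex, then the next two conditions are equivalent to each other.
\begin{enumerate}
\item[(\textit{i}$'$)] $N$ has a complete injective resolution.
\item[(\textit{ii}$'$)] The map $\IExt^i_R(M,N)\to\BExt^i_R(M,N)$ is bijective for all $i\in\ZZ$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (\textit{i}) and (\textit{ii}) are equivalent by Proposition \ref{prp:formulas}(a) and Lemma \ref{lem:key}. Theorem \ref{thm:ext} shows that (\textit{i}) implies (\textit{iii}) and that (\textit{i}$'$) implies (\textit{ii}$'$).

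The complex $K\otimes N$ is obtained from $N$ by taking mapping cones repeatedly. By Theorem \ref{thm:ext}(a) and the five lemma, each of (\textit{iii}) and (\textit{ii}$'$) therefore passes from $N$ to $K\otimes N$. The homology of $K\otimes N$ is non-zero and of finite length. Hence $L=(K\otimes N)^\vee$ is a non-zero finite complex with $L^\vee\simeq K\otimes N$.

If (\textit{iii}) holds, then $\Hom(F_L\otimes B_M,\widehat R)$ is acyclic by Proposition \ref{prp:formulas}(b), and Lemma \ref{lem:key} gives (\textit{i}).

If (\textit{ii}$'$) holds, then $\Hom(F_M\otimes B_L,\widehat R)$ is acyclic by Proposition \ref{prp:formulas}(c). As $M$ is non-zero, Lemma \ref{lem:key} gives $\Gpd_RL<\infty$. Let $D$ be a dualizing complex and $X$ a finite complex that represents $\RHom(N,D)$. By local duality, $L$ is isomorphic to a shift of $\RHom(K\otimes N,D)$, and hence to a shift of $K\otimes X$. Biduality commutes with $K\otimes-$, so $K\otimes B_X^*$ is acyclic. Lemma \ref{lem:key} now gives $\Gpd_RX<\infty$, and (\textit{i}$'$) follows from \ref{facts}(4).
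\end{proof}

Suppose that one of two modules has a complete resolution. By Theorems \ref{thm:tor} and \ref{thm:ext}, the comparison maps then relate the Tate (co)homology computed from it to the one-sided theory that favors the other module. In this situation Theorem \ref{thm:local} says that the remaining hypothesis in \cite[thms.~3.7 and 5.4]{CJ} is necessary for every pair.

\begin{cor}\label{cor:converse}
Let $M$ and $N$ be non-zero finitely generated $R$-modules.
\begin{enumerate}
\item[(a)] If $\Gpd_RN<\infty$, then the comparison map $\Ttor^R_*(N,M)\to\Stor^R_*(M,N)$ is bijective if and only if $\Gpd_RM<\infty$.
\item[(b)] If $N$ has a complete injective resolution $N\to I\to U$, then the comparison map $\PExt^*_R(M,N)\to\HH_{-*}(\Hom(M,U))$ is bijective if and only if $\Gpd_RM<\infty$.
\item[(c)] If $\Gpd_RM<\infty$ and $R$ has a dualizing complex, then the comparison map $\IExt^*_R(M,N)\to\Text^*_R(M,N)$ is bijective if and only if $\Gid_RN<\infty$.\qed
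\end{enumerate}
\end{cor}

We end with vanishing criteria. They assume neither a complete resolution nor a dualizing complex.

\begin{cor}\label{cor:detect}
Let $M$ be a finite complex.
\begin{enumerate}
\item[(a)] One has $\Gpd_RM<\infty$ if and only if $\BExt^*_R(M,R)=0$.
\item[(b)] The projective dimension of $M$ is finite if and only if $\BTor^R_*(M,k)=0$, and if and only if $\BExt^*_R(M,k)=0$.
\item[(c)] The injective dimension of $M$ is finite if and only if $\BExt^*_R(k,M)=0$.
\end{enumerate}
In particular, $R$ is regular if and only if $\BTor^R_*(k,k)=0$.
\end{cor}

\begin{proof}
We may assume that $M$ is non-zero. As $R$ belongs to $\cP$, one has $\PExt^*_R(M,R)=0$, so (a) follows from Theorem \ref{thm:local}. The ``only if'' parts of (b) and (c) are contained in Theorems \ref{thm:tor} and \ref{thm:ext}.

(b): Assume $\BTor^R_*(M,k)=0$. The homology of $K^\vee$ has finite length, so the long exact sequences give $\BTor^R_*(M,K^\vee)=0$. One also has $\Stor^R_*(M,K^\vee)=0$, because $B_M$ is acyclic and $K^\vee$ is a bounded complex of injective modules. By Theorem \ref{thm:local}, the complex $M$ has a complete projective resolution. Theorem \ref{thm:tor}(c) then yields $\Tor^R_i(M,k)\cong\BTor^R_i(M,k)=0$ for $i\gg0$, so $M$ has finite projective dimension.

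Similarly, $\BExt^*_R(M,k)=0$ implies $\BExt^*_R(M,K)=0=\PExt^*_R(M,K)$. Again $M$ has a complete projective resolution, and Theorem \ref{thm:ext}(c) yields $\Ext^i_R(M,k)=0$ for $i\gg0$.

(c): Assume $\BExt^*_R(k,M)=0$ and set $L=(K\otimes M)^\vee$. The formula for $\BExt$ in Proposition \ref{prp:formulas} is symmetric in its two finite complexes, so one has
\[
\BExt^*_R(L,k)\cong\BExt^*_R(k,L^\vee)\cong\BExt^*_R(k,K\otimes M)=0.
\]
By (b), the projective dimension of $L$ is finite, so the injective dimension of $K\otimes M$ is finite. As $\RHom(k,M)$ is a direct summand of $K\otimes\RHom(k,M)\simeq\RHom(k,K\otimes M)$, one has $\Ext^i_R(k,M)=0$ for $i\gg0$. Thus $M$ has finite injective dimension.
\end{proof}

\end{document}
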